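\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Muk}{\widetilde{\Lambda}}
\newcommand{\Pic}{{\rm Pic}}
\renewcommand{\div}{{\rm div}}

\begin{document}
\title[Exceptional divisors and curves on $K3$ surfaces]
{Prime exceptional divisors via effective correspondences and curves on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
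Let $E$ be a prime divisor of negative Beauville-Bogomolov degree on a projective irreducible holomorphic symplectic manifold. Markman proved that the reflection in $[E]$ is a monodromy operator. For deformations of Hilbert schemes of points on a $K3$ surface he also characterized numerically the classes which are represented by such a divisor on a generic deformation.

We give short proofs of both theorems. The first is deduced from Huybrechts' effective correspondences by the triangle inequality in hyperbolic space, without contracting $E$ and without assuming projectivity. The second is reduced to a count of reducible curves in a linear system on a $K3$ surface and to one construction of rational curves from pencils. This replaces the analysis of moduli spaces of stable sheaves or complexes in the earlier proofs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $X$ is an {\em irreducible holomorphic symplectic manifold} of dimension $2n$. Thus $X$ is compact, K\"{a}hler and simply connected, and its holomorphic two-forms are the multiples of one symplectic form. We write $(\bullet,\bullet)$ for the Beauville-Bogomolov pairing on $H^2(X,\ZZ)$ \cite{Be1} and call $(x,x)$ the {\em degree} of $x$. A prime divisor is {\em exceptional} if its class has negative degree. We prove anew the two main results of Markman's paper on these divisors, Theorems 1.1 and 1.11 of \cite{Ma4}.

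\subsection{The reflection in a prime exceptional divisor}
An isometry $H^2(X_1,\ZZ)\to H^2(X_2,\ZZ)$ is a {\em parallel transport operator} if it is induced by a path in the base of a smooth proper family of irreducible holomorphic symplectic manifolds. The base may be reducible, so these operators can be composed. When $X_1=X_2$ one speaks of a {\em monodromy operator}.

\begin{thm}\label{thm-reflection}
Let $E\subset X$ be a prime exceptional divisor and set $c:=[E]$. Then $2(x,c)/(c,c)$ is an integer for all $x\in H^2(X,\ZZ)$, and
\[
R_c(x) \ := \ x-\frac{2(x,c)}{(c,c)}\,c
\]
is a monodromy operator. The class $c$ is primitive or twice a primitive class.
\end{thm}

For projective $X$ this is \cite[Theorem 1.1]{Ma4}. The proof there contracts $E$ on a birational model, using the minimal model program \cite{BCHM,D}, and finds $R_c$ in a Galois group attached to the deformations of the singular variety so obtained \cite{Na}. The extension to singular symplectic varieties in \cite{LMP} also proceeds by contraction. Our proof, in section \ref{sec-reflection}, rests on Huybrechts' correspondences \cite{Hu1,Hu2}. These enter the original proof as well, where they serve to compare $X$ with its birational model.

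\subsection{Exceptional classes on manifolds of $K3^{[n]}$-type}
Let $L$ be a line bundle on $X$, whose class $e:=c_1(L)$ is primitive and of negative degree. The locus in the Kuranishi space $Def(X)$ where $e$ remains of type $(1,1)$ is a smooth hypersurface $D_e$, which we take to be small and connected. It parametrizes the deformations $(X_t,L_t)$ of $(X,L)$. The power $L^k$ is {\em stably-prime-exceptional} if the linear system $|L_t^k|$ consists of a single prime divisor, for all $t$ outside a proper closed analytic subset of $D_e$.

Suppose that $X$ is of {\em $K3^{[n]}$-type}, that is, a deformation of the Hilbert scheme $S^{[n]}$ of a $K3$ surface $S$, and that $n\geq 2$. The {\em Mukai lattice} $\Muk$ is the even unimodular lattice of signature $(4,20)$. A model for it is $\ZZ\oplus H^2(S,\ZZ)\oplus\ZZ$, with the pairing
\[
\left((r,x,s),(r',x',s')\right) \ = \ x\cdot x'-rs'-r's.
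\]
We have $H^2(S^{[n]},\ZZ)=H^2(S,\ZZ)\oplus\ZZ\delta$, where $2\delta$ is the class of the prime divisor $\Delta$ of non-reduced subschemes \cite{Be1}. The assignment
\begin{equation}\label{eq-embedding}
x\mapsto (0,x,0), \qquad \delta\mapsto (1,0,n-1)
\end{equation}
identifies this lattice with the orthogonal complement of $(1,0,1-n)$ in $\Muk$. The numerical characterization is formulated in terms of the following earlier result.

\begin{thm}\label{thm-monodromy}
(\cite{Ma1}, \cite[Theorems 1.2, 1.10, 1.14]{Ma2}; see \cite[Corollary 9.5, Theorem 9.8]{Ma3}).
Every $X$ of $K3^{[n]}$-type carries a distinguished $O(\Muk)$-orbit of primitive isometric embeddings $H^2(X,\ZZ)\hookrightarrow\Muk$. For $S^{[n]}$ it is the orbit of (\ref{eq-embedding}). If an isometry $g:H^2(X_1,\ZZ)\to H^2(X_2,\ZZ)$ matches the distinguished orbits, then $g$ or $-g$ is a parallel transport operator.
\end{thm}

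Fix an embedding in this orbit and a generator $v$ of the orthogonal complement of its image, so that $(v,v)=2n-2$. Let $\div(e)$ be the positive generator of the ideal $(e,H^2(X,\ZZ))$. When $(e,e)=2-2n$ and $n-1$ divides $\div(e)$, let $\rho$ and $\sigma$ be the largest integers dividing $v+e$ and $v-e$ in $\Muk$, and set
\[
rs(e) \ := \
\begin{cases}
\{\rho,\sigma\} & \text{if } \div(e)=n-1 \text{ and } n \text{ is even},\\
\{\rho/2,\sigma/2\} & \text{otherwise}.
\end{cases}
\]
The following table lists seven mutually exclusive possibilities for $e$, and assigns an integer $k$ to each.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c||c|}\hline
 & $(e,e)$ & $\div(e)$ & $rs(e)$ & $n$ & $k$\\ \hline
1) & $-2$ & $2$ & & $n=2$ & $2$\\
2) & $2-2n$ & $2n-2$ & $\{1,n-1\}$ & $n>2$ & $2$\\ \hline
3) & $-2$ & $1$ & & $n\geq 2$ & $1$\\
4) & $-2$ & $2$ & & $n>2$ & $1$\\
5) & $2-2n$ & $n-1$ & $\{1,n-1\}$ & $n>2$, even & $1$\\
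6) & $2-2n$ & $n-1$ & $\{1,(n-1)/2\}$ & $n>2$, odd & $1$\\
7) & $2-2n$ & $2n-2$ & $\{2,(n-1)/2\}$ & $n>3$ & $1$\\ \hline
\end{tabular}
\end{center}
\medskip

\begin{thm}\label{thm-main}
Let $X$ be of $K3^{[n]}$-type, $n\geq 2$, let $\kappa$ be a K\"{a}hler class, and let $L$ be a line bundle whose class $e$ is primitive and of negative degree.
\begin{enumerate}
\item
If $e$ appears in the table, then $(\kappa,e)\neq 0$. If moreover $(\kappa,e)>0$, then $L^k$ is stably-prime-exceptional, for the value of $k$ in the table.
\item
If $e$ does not appear in the table, then for each integer $j\neq 0$ the group $H^0(X_t,L_t^j)$ vanishes for all $t$ in a dense open subset of $D_e$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.11]{Ma4}. There $R_e$ is assumed to be a monodromy operator, of which we retain only the consequence $(e,e)<0$. We have made two conventions explicit. The vanishing statement concerns those $L$ for which neither $L$ nor $L^{-1}$ is numerically exceptional in the sense of \cite[Definition 1.9]{Ma4}. For $n=3$ the invariants in lines 2 and 7 coincide, and line 2 applies, as in the table of \cite[section 8]{Ma4}.

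\subsection{A criterion in terms of a rank two lattice}
Let $N$ be the saturation of $\ZZ v+\ZZ e$ in $\Muk$. It is an even lattice of signature $(1,1)$, and $e$ generates $v^\perp\cap N$. For very general $t\in D_e$ the manifold $X_t$ contains at most one prime divisor (section \ref{sec-multiplicity}). We define the {\em multiplicity} $k(X,e)$ to be $|j|$ if that divisor has class $je$, and to be $\infty$ if there is no divisor. Theorem \ref{thm-main} will be derived from the following statement.

\begin{thm}\label{thm-criterion}
Let $(X,e)$ be as in Theorem \ref{thm-main}.
\begin{enumerate}
\item[(a)] If $N$ contains an isotropic class $u$ with $(u,v)=1$, then $k(X,e)=2$.
\item[(b)] Suppose that {\rm (a)} does not apply. If $(e,e)=-2$, or if $N$ contains an isotropic class $u$ with $(u,v)=2$, then $k(X,e)=1$.
\item[(c)] In all other cases $k(X,e)=\infty$.
\end{enumerate}
\end{thm}

The main point is (c). We regard $(N,v)$ as the Picard lattice of a $K3$ surface $S$, together with a nef class $h$ of genus $n$. The conditions in (a) and (b) then become the classical exceptions of Saint-Donat \cite{SD}: the class $h$ is unigonal, is not ample, or is hyperelliptic. In all other cases the non-integral curves of class $h$ have codimension at least $2$ in their linear system $\PP^n$. Consider the rational map $S^{[n]}\dashrightarrow\PP^n$, which sends $n$ points to the curve through them. The class $e$ can be moved to a class on $S^{[n]}$ which is numerically trivial on the general fiber. A divisor representing a multiple of it would thus come from reducible fibers, and there are too few of those.

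\subsection{Relation to earlier work}
The invariant $(N,v)$, the reduction to examples through the Torelli Theorem, and the use of Ran's deformation theory of rational curves \cite{R} are taken from \cite{Ma4}. We prove what we need of them and use no result of that paper. The examples in \cite[sections 9--11]{Ma4} are moduli spaces of sheaves of arbitrary rank. They are studied through Brill-Noether loci and the stratification of the Uhlenbeck-Yau compactification, after a classification of the monodromy orbits of all reflective classes.

The three conditions in Theorem \ref{thm-criterion} are those found by Bayer and Macr\`{i} for divisorial contractions of moduli spaces \cite[Theorem 5.7]{BM}. Their work gives a second route to the classification, through wall-crossing for Bridgeland stability conditions; see \cite{BHT,Mon} for the passage to all manifolds of $K3^{[n]}$-type. Amerik and Verbitsky classified extremal rational curves for $n\leq 5$ by an elementary method, using Hilbert schemes of non-projective $K3$ surfaces, and asked for an extension to all dimensions \cite{AV}. We too use only Hilbert schemes, but of projective surfaces, and treat the divisorial classes for all $n$.

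The rational curves defined by pencils in section \ref{sec-effective} are well known \cite{HT,CK,KLM}. The rational map above is a birational form of the Beauville-Mukai system \cite{Be2}. The contributions of the present note are the use of that map, with $\Pic(S)=N$, to prove all the non-effectivity statements at once, and the argument of section \ref{sec-reflection}.

\subsection{Plan of the paper}
Section \ref{sec-reflection} contains the proof of Theorem \ref{thm-reflection}, which is not used later. In section \ref{sec-deformation} we show that $k(X,e)$ depends only on $(N,v)$. Parts (a) and (b) of Theorem \ref{thm-criterion} are proven in section \ref{sec-effective} and part (c) in section \ref{sec-non-effective}. In section \ref{sec-table} we compare the result with the table.

We shall often use the inequalities
\begin{equation}\label{eq-positivity}
(\kappa,[D])>0 \qquad\text{and}\qquad ([D],[D'])\geq 0,
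\end{equation}
which hold for a K\"{a}hler class $\kappa$ and distinct prime divisors $D$, $D'$ on any irreducible holomorphic symplectic manifold (\cite[1.11]{Hu1}, \cite[Proposition 4.2]{Bou}).

\section{Monodromy reflections from effective correspondences}
\label{sec-reflection}
The {\em positive cone} $\C_X$ is the component of $\{\alpha\in H^{1,1}(X,\RR):(\alpha,\alpha)>0\}$ containing the K\"{a}hler classes.

\begin{thm}[Huybrechts]\label{thm-huybrechts}
\hspace{1ex}
\begin{enumerate}
\item
(\cite[Lemma 2.6]{Hu1}, \cite[Theorem 2.5, Corollary 2.7]{Hu2}).
A bimeromorphic map of irreducible holomorphic symplectic manifolds is an isomorphism in codimension one. Its graph acts on $H^2$ as a parallel transport operator, which preserves the Hodge structures and the positive cones.
\item
(\cite[Proposition 5.1, Corollary 5.2]{Hu1}, \cite[Proposition 2.3, Corollary 2.4]{Hu2}).
For every $\alpha$ in a dense subset of $\C_X$ there exist an irreducible holomorphic symplectic manifold $X'$ and an effective cycle $\Gamma=\Gamma_0+\sum Y_i$ of pure dimension $2n$ in $X'\times X$, with the following properties. $\Gamma_0$ is the graph of a bimeromorphic map, and no $Y_i$ dominates $X$. The map $\Gamma_*:H^2(X',\ZZ)\to H^2(X,\ZZ)$ is a parallel transport operator, and $\Gamma_*^{-1}(\alpha)$ is a K\"{a}hler class.
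\end{enumerate}
\end{thm}

In both parts Huybrechts constructs two families over a disk, which are isomorphic over the punctured disk, and takes the limit of the graphs of the isomorphisms. This is why the operators are given by parallel transport; see \cite[section 3.1]{Ma3}.

Let $G$ be the group of isometries of $H^2(X,\ZZ)$ which act trivially on $H^{2,0}(X)$ and preserve $\C_X$. The next lemma records the positivity coming from the effectivity of $\Gamma$. Huybrechts exploits the same cycle in his description of the birational K\"{a}hler cone \cite[Proposition 4.2]{Hu2}.

\begin{lem}\label{lem-w}
For every $\alpha$ in a dense subset of $\C_X$ there exists a monodromy operator $w\in G$, such that $(w(\alpha),[D])>0$ for every prime divisor $D$, and
\begin{equation}\label{eq-w}
x-w(x) \ = \ \sum_i\lambda_i(x)[D_i] \qquad \text{for all } x\in H^2(X,\RR).
\end{equation}
Here the $D_i$ are prime divisors and the $\lambda_i$ are integral linear forms with $\lambda_i(\alpha)>0$.
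\end{lem}

\begin{proof}
Take $\Gamma$ as in Theorem \ref{thm-huybrechts} and set $w:=\Gamma_{0*}\circ\Gamma_*^{-1}$. This is a monodromy operator. The class $w(\alpha)$ is the image of a K\"{a}hler class under a bimeromorphic map. It therefore lies in $\C_X$ and pairs positively with every prime divisor, by (\ref{eq-positivity}) on $X'$.

If the image of $Y_i$ in $X$ has codimension $\geq 2$, then $Y_i$ acts as zero on $H^2$. Otherwise the image is a prime divisor $D_i$, the general fiber of $Y_i\to D_i$ is a curve $C_i\subset X'$, and $Y_{i*}(y)=\left(\int_{C_i}y\right)[D_i]$. Hence (\ref{eq-w}) holds with $\lambda_i(x):=\int_{C_i}\Gamma_*^{-1}(x)$. These forms are integral and positive on $\alpha$. They vanish on $H^{2,0}(X)$, since $\Gamma_*$ is an isomorphism of Hodge structures. Thus $w\in G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-reflection}]
Set $W:=c^\perp\cap H^{1,1}(X,\RR)$. The orthogonal projections
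\[
\beta \ = \ \kappa-\frac{(\kappa,c)}{(c,c)}\,c
\]
of the K\"{a}hler classes $\kappa$ form a non-empty open subset of $W$. Each is the sum of $\kappa$ and a positive multiple of $c$. So (\ref{eq-positivity}) gives $(\beta,\beta)=(\beta,\kappa)>0$, whence $\beta\in\C_X$, and
\begin{equation}\label{eq-beta}
(\beta,[E])=0, \qquad (\beta,[D])>0 \ \text{ for every prime divisor } D\neq E.
\end{equation}
As $G$ is countable, we may choose $\beta$ so that every element of $G$ fixing $\beta$ fixes $W$ pointwise. Such an element is the identity on $c^\perp$, and so equals $1$ or $R_c$.

The group $G$ is discrete in the orthogonal group of $H^{1,1}(X,\RR)$. Hence it acts properly discontinuously on the hyperbolic space $\C_X/\RR_{>0}$, whose distance is given by $\cosh d(x,y)=(x,y)/\sqrt{(x,x)(y,y)}$. Choose $\epsilon>0$ such that $d(\beta,g(\beta))>2\epsilon$ for all $g\in G$ not fixing $\beta$. Choose $\alpha$ and $w$ as in Lemma \ref{lem-w}, with
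\[
d(\alpha,\beta)<\epsilon \qquad\text{and}\qquad (\alpha,c)<0.
\]
Equations (\ref{eq-w}) and (\ref{eq-beta}) yield
\begin{equation}\label{eq-closer}
(\beta,\alpha)-(\beta,w(\alpha)) \ = \ \sum_i\lambda_i(\alpha)(\beta,[D_i]) \ \geq \ 0.
\end{equation}
Thus $d(\beta,w(\alpha))\leq d(\beta,\alpha)$, and
\[
d(\beta,w(\beta)) \ \leq \ d(\beta,w(\alpha))+d(w(\alpha),w(\beta)) \ < \ 2\epsilon.
\]
So $w$ fixes $\beta$. It is not the identity, since $(w(\alpha),c)>0>(\alpha,c)$. Therefore $R_c=w$, and $R_c$ is a monodromy operator.

The left hand side of (\ref{eq-closer}) is now zero, which forces $D_i=E$ for all $i$. Equation (\ref{eq-w}) becomes $2(x,c)/(c,c)=\sum_i\lambda_i(x)$, and this is an integer for integral $x$. Finally, write $c=ke$ with $e$ primitive and $k>0$. Taking $x=e$ shows that $2/k$ is an integer.
\end{proof}

\section{Deformation invariance of the multiplicity}
\label{sec-deformation}

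\subsection{Divisors on a very general deformation}
\label{sec-multiplicity}
Let $e=c_1(L)$ be primitive and of negative degree. For each $j$, the set of $t\in D_e$ with $H^0(X_t,L_t^j)\neq 0$ is closed analytic, by semi-continuity. Call $t$ {\em very general} if $L_t$ generates $\Pic(X_t)$, and $t$ lies in none of these sets other than those equal to $D_e$. This excludes countably many proper closed analytic subsets.

For such $t$, two prime divisors on $X_t$ have classes $ae$ and $be$ with $ab>0$, by the first inequality in (\ref{eq-positivity}). They coincide, by the second. Hence the multiplicity $k(X,e)$ of the introduction is the least $k>0$ such that $L_t^k$ or $L_t^{-k}$ is effective over the whole of $D_e$, and is $\infty$ if there is no such $k$. In particular, it does not depend on the very general point, nor on the sign of $e$.

\begin{lem}\label{lem-stably}
Set $k:=k(X,e)$ and let $\kappa$ be a K\"{a}hler class on $X$.
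\begin{enumerate}
\item If $k<\infty$, then $(\kappa,e)\neq 0$. If moreover $(\kappa,e)>0$, then $L^k$ is stably-prime-exceptional.
\item If $k=\infty$, then for each $j\neq 0$ the group $H^0(X_t,L_t^j)$ vanishes over a dense open subset of $D_e$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (2) follows from the discussion above. In part (1) one of $L^{\pm k}$ is effective, so $(\kappa,e)\neq 0$. If $(\kappa,e)>0$, then it is $L_t^k$ which is effective for all $t$.

For $a\in H^2(X,\ZZ)\setminus\{0,ke\}$, let $B_a\subset D_e$ be the locus where both $a$ and $ke-a$ are classes of effective divisors. It is closed analytic and contains no very general point. The family $\{B_a\}$ is locally finite. Indeed, over a small compact neighborhood in $D_e$ choose a continuous family of K\"{a}hler forms $\omega_t$. For $t\in B_a$, an effective divisor of class $a$ on $X_t$ has volume at most $\int ke\cdot\omega_t^{2n-1}$. This bounds the integral over it of any fixed closed form on the underlying differentiable manifold, and leaves finitely many possibilities for $a$.

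So $\bigcup B_a$ is a proper closed analytic subset. Outside it every member of $|L_t^k|$ is prime, and there is only one member, by (\ref{eq-positivity}).
\end{proof}

\subsection{The multiplicity depends only on the rank two lattice}
We use the Torelli Theorem in the following form. The period map of a connected component ${\mathfrak M}^0$ of the moduli space of marked manifolds is a surjective local isomorphism onto the period domain $\Omega$, and manifolds in one fiber are bimeromorphic (\cite{Be1}, \cite[Theorems 4.3, 8.1]{Hu1}, \cite{V,Hu3}). We also use that an isometry between two primitive non-degenerate rank $2$ sublattices of $\Muk$ extends to $\Muk$ \cite[Theorem 1.14.4]{Ni}.

\begin{prop}\label{prop-invariance}
Let $(X_i,e_i)$, $i=1,2$, be as in Theorem \ref{thm-main}, and assume that the pairs $(N_i,v_i)$ are isometric. Then $k(X_1,e_1)=k(X_2,e_2)$. Furthermore, $e_1$ and $e_2$ have the same degree, the same $\div$, and the same $rs$ when it is defined.
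\end{prop}

\begin{proof}
Extend the isometry to $g\in O(\Muk)$. Then $g(v_1)=v_2$ and $g(e_1)=\pm e_2$, which proves the last statement. The restriction of $g$ or of $-g$ to $v_1^\perp$ is a parallel transport operator, by Theorem \ref{thm-monodromy}. After changing the sign of $e_2$, if necessary, we may thus choose markings $\eta_i$, such that both $(X_i,\eta_i)$ lie in one component ${\mathfrak M}^0$ and $\eta_1(e_1)=\eta_2(e_2)=:\lambda$.

The set $\Omega\cap\lambda^\perp$ is connected, being the space of oriented positive planes in a real quadratic space of signature $(3,19)$. For each $(Y,\eta)\in{\mathfrak M}^0$ with period in $\lambda^\perp$, the period map identifies $D_{\eta^{-1}(\lambda)}$ with an open subset of $\Omega\cap\lambda^\perp$, and these subsets form a covering. If two of them meet, choose a common point which is very general for both. The two manifolds over it are bimeromorphic, hence isomorphic in codimension one. This identifies their cyclic Picard groups and their prime divisors, so the two multiplicities agree. The proposition follows by connectedness.
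\end{proof}

\section{Examples of effective classes}
\label{sec-effective}

\subsection{Representatives on Hilbert schemes}
\begin{defi}\label{def-models}
Let $m\in\{n,n-1\}$ and $d\in\{1,2\}$. The pair $(m,d)$ is {\em admissible} if $d=1$ and $m\geq 2$, or if $d=2$, $m\geq 6$ and $m\equiv 2$ modulo $4$. Given such a pair, choose a projective $K3$ surface $S$ with a smooth curve of genus $m-1$, whose class $A$ is $d$ times a primitive class. Then $A^2=2m-4$. Define a class on $S^{[n]}$ by
\[
e_{m,d} \ := \
\begin{cases}
A-\delta & \text{if } m=n,\\
(n-1)A-(n-2)\delta & \text{if } m=n-1.
\end{cases}
\]
\end{defi}

For $m=2$ take an elliptic $K3$ surface and a fiber. For $m\geq 3$ take $\Pic(S)=\ZZ\xi$, with $\xi$ ample of even degree $(2m-4)/d^2$, and $A=d\xi$. The general curve of class $A$ is then smooth \cite{SD}. The class $e_{m,d}$ is primitive, because $n-2$ is odd when $m=n-1$ and $d=2$. Its degree is $-2$ if $m=n$, and $2-2n$ if $m=n-1$.

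\begin{lem}\label{lem-models}
In case {\rm (a)} of Theorem \ref{thm-criterion}, the pair $(N,v)$ is isometric to that of $(S^{[n]},\delta)$. In case {\rm (b)}, it is isometric to that of $(S^{[n]},e_{m,d})$, for an admissible $(m,d)$.
\end{lem}

\begin{proof}
In case (a) the lattice $\ZZ u+\ZZ v$ is unimodular, so it equals $N$, and $(N,v)$ is determined by $n$. The class $\delta$ belongs to this case, with $u=(0,0,-1)$.

In case (b), set $y:=e$ and $m:=n$ if $(e,e)=-2$. Otherwise set $y:=u$ and $m:=n-1$. In the latter situation $n\geq 3$, since for $n=2$ the class $v-u$ has degree $-2$ and is orthogonal to $v$. So $m\geq 2$. The class $y$ is primitive, as (a) does not apply.

Set $N_0:=\ZZ v+\ZZ y$. Then $2N\subset N_0$. If $y=e$, this holds because $2x+(x,e)e$ lies in $e^\perp\cap N=\ZZ v$ for all $x\in N$. If $y=u$, it holds because $N_0$ has discriminant $-4$. Since $v$ and $y$ are primitive, there are two possibilities:
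\[
N=N_0, \qquad\text{or}\qquad N=N_0+\ZZ\,\frac{v+y}{2}.
\]
Set $d:=1$ in the first and $d:=2$ in the second. Then $n$, $m$ and $d$ determine $(N,v)$.

If $d=2$, then $(v+y,v+y)=2m\mp 4$ is divisible by $8$, and so $m\equiv 2$ modulo $4$. If in addition $m=2$, then $(v-y)/2$ is isotropic and pairs to $1$ with $v$, which is excluded. Hence $(m,d)$ is admissible.

The class $e_{m,d}$ gives the same data. For it $v=(1,0,1-n)$, and we take
\begin{equation}\label{eq-y}
y \ = \
\begin{cases}
e_{m,d}=(-1,A,1-n) & \text{if } m=n,\\
(v-e_{m,d})/(n-1)=(1,-A,n-3) & \text{if } m=n-1.
\end{cases}
\end{equation}
The second class is primitive and isotropic, and pairs to $2$ with $v$. The sum $v+y$ is $(0,A,2-2n)$ or $(2,-A,-2)$, and is divisible by $2$ precisely when $A$ is.
\end{proof}

\subsection{Deformation of a ruling}
The first half of the next proof is Ran's argument \cite{R}, in the form of a dimension count. Compare \cite[Lemma 5.1]{Ma4}.

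\begin{lem}\label{lem-ruling}
Let $e\in H^{1,1}(X,\ZZ)$ be primitive and of negative degree, and let $\ell\in H_2(X,\QQ)$ be the linear form $-2(e,\bullet)/(e,e)$. Assume that an irreducible family of smooth rational curves of class $\ell$ sweeps out a subset of $X$ of dimension $2n-1$. Then $k(X,e)=1$.
\end{lem}

\begin{proof}
Let $P$ be a general curve of the family. The global sections of $TX|_P$ generate a subsheaf of rank $\geq 2n-1$, so $TX|_P$ has at most one summand of negative degree. Being self-dual, it has at most one summand of positive degree, which must be the subbundle $TP\cong\OO(2)$. Thus
\begin{equation}\label{eq-normal}
\N_{P/X} \ \cong \ \OO^{\oplus 2n-2}\oplus\OO(-2).
\end{equation}

Let $\X\to Def(X)$ be the universal family and $\HH$ the reduced germ at $[P]$ of the Douady space of $\X$. Then
\[
\dim\HH \ \geq \ \chi(\N_{P/\X}) \ = \ 2n-3+\dim Def(X) \ = \ 2n-2+\dim D_e.
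\]
Each curve in $\HH$ lies in a fiber $X_t$ and has class $\ell$, so $t\in D_e$. The kernel of the differential of $\HH\to D_e$ at $[P]$ is contained in $H^0(\N_{P/X})$, which has dimension $2n-2$. It follows that $\HH$ is smooth, and that $\HH\to D_e$ is a submersion with fibers $\HH_t$ of dimension $2n-2$. By (\ref{eq-normal}), the map from the universal curve over $\HH_0$ to $X$ is an immersion along $P$. After shrinking $\HH$, the universal curve over each $\HH_t$ is immersed in $X_t$.

Choose a very general $t$ in the image of $\HH$. The irreducible components of the Douady space of $X_t$ are compact \cite{F}, and $X_t$ is not uniruled. So the curves of $\HH_t$ lie in a prime divisor $E_t$. Write $[E_t]=je$. A K\"{a}hler class is positive on $\ell$ and pairs positively with $[E_t]$, so $j>0$.

A general curve $P'$ of $\HH_t$ is not contained in the singular locus of $E_t$. The differential of the equation of $E_t$ therefore gives a non-zero homomorphism
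\[
\N_{P'/X_t} \ \longrightarrow \ \OO(E_t)|_{P'} \ \cong \ \OO(-2j).
\]
It vanishes on the trivial subbundle of rank $2n-2$ spanned by the tangent space of $\HH_t$. The quotient by this subbundle is $\OO(-2)$, as $\deg\N_{P'/X_t}=-2$. We conclude that $j=1$.
\end{proof}

\subsection{Rulings from pencils}
\begin{proof}[Proof of Theorem \ref{thm-criterion} {\rm (a)} and {\rm (b)}]
By Proposition \ref{prop-invariance} and Lemma \ref{lem-models}, it suffices to treat the classes $\delta$ and $e_{m,d}$ on $S^{[n]}$.

The hypersurface $D_\delta$ parametrizes the Douady spaces $S_t^{[n]}$ of the deformations of $S$ \cite{Be1}. Each contains the prime divisor $\Delta$ of class $2\delta$. Hence $k(S^{[n]},\delta)=2$.

Let $S$ and $A$ be as in Definition \ref{def-models}. Then $\dim|A|=m-1$, and a general $C\in|A|$ is smooth of genus $m-1$. A general effective divisor $Z$ of degree $m$ on $C$ is non-special, and $|Z|$ is a base point free pencil. The pencil defines a map $\pi:C\to\PP^1$ and a smooth rational curve in $C^{(m)}\subset S^{[m]}$. If $m=n-1$, add to each of its members a fixed point of $S\setminus C$. In either case we get a smooth rational curve $P\subset S^{[n]}$.

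No other curve of $|A|$ contains $Z$, as it would cut on $C$ a canonical divisor containing $Z$. So the curves $P$ sweep out a subset of dimension
\[
(m-1)+m+2(n-m) \ = \ 2n-1.
\]
A class $x\in H^2(S,\ZZ)$ has degree $x\cdot A$ on $P$. The class $-\delta$ is the first Chern class of the tautological bundle $\OO_S^{[n]}$, and so $\delta$ has degree $-\deg\pi_*\OO_C=2m-2$ on $P$. For $e=e_{m,d}$ these are the values of $-2(e,\bullet)/(e,e)$ on $x$ and $\delta$. Lemma \ref{lem-ruling} gives $k(S^{[n]},e_{m,d})=1$.
\end{proof}

\section{Examples of non-effective classes}
\label{sec-non-effective}
Assume that $(N,v)$ is in case (c) of Theorem \ref{thm-criterion}. Every even lattice of signature $(1,1)$ is the Picard lattice of a projective $K3$ surface \cite[Corollary 2.9]{Mor}. Choose such a surface $S$ and an isometry $N\cong\Pic(S)$, and let $h=c_1(H)$ be the image of $v$. After composing with a sign and with reflections in $(-2)$-classes, we may assume that $h$ is nef \cite[Chapter 8]{Hu4}. No $(-2)$-class is orthogonal to $h$, so $H$ is ample. The class $h$ is primitive, $h^2=2n-2$, and $|H|\cong\PP^n$. By assumption, no class $a\in\Pic(S)$ satisfies both $a^2=0$ and $a\cdot h\in\{1,2\}$.

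\subsection{Non-integral curves have codimension at least two}
The following is a variant of the connectedness estimates of \cite{SD}.

\begin{lem}\label{lem-codimension}
The non-integral curves form a closed subset of $|H|$ of dimension $\leq n-2$. The general curve in $|H|$ is smooth of genus $n$.
\end{lem}

\begin{proof}
Let $h=a+b$, where $a$ and $b$ are classes of non-zero effective divisors. We claim that $a\cdot b\geq 3$. We may assume that $0<a\cdot h\leq h^2/2$. As $h$ is primitive, $a$ is not proportional to $h$, and the Hodge Index Theorem gives
\[
a^2 \ < \ \frac{(a\cdot h)^2}{h^2} \ \leq \ \frac{a\cdot h}{2} \ = \ \frac{a^2+a\cdot b}{2}.
\]
So $a^2<a\cdot b$. Also $a^2>-a\cdot b$, since $a\cdot h>0$. If $a\cdot b\leq 2$, the even integer $a^2$ must vanish, and then $a\cdot h=a\cdot b\in\{1,2\}$. This is excluded, and the claim follows.

An integral curve $C$ on a $K3$ surface satisfies $\dim|C|=C^2/2+1$. Consider the members $C_1+\dots+C_r$ of $|H|$, with $r\geq 2$, where the $C_i$ are integral curves of given classes, not necessarily distinct. The claim gives $C_i^2\leq C_i\cdot h-3$. So these members form a family of dimension at most
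\[
\sum_{i=1}^r\left(\frac{C_i^2}{2}+1\right) \ \leq \ \frac{h^2-r}{2} \ \leq \ n-2.
\]
There are only countably many choices of classes, which proves the first statement. In particular $|H|$ contains an integral curve. It is then base point free \cite[Theorem 3.1]{SD}, and Bertini's theorem applies.
\end{proof}

\subsection{The curve through $n$ points}
\begin{prop}\label{prop-non-effective}
Let $x\in\Pic(S)$ be a non-zero class with $x\cdot h=0$, and let $b$ be an integer. Then $x+b(h-\delta)$ is not the class of an effective divisor on $S^{[n]}$.
\end{prop}

\begin{proof}
\underline{Step 1:} [The fibration].
Every $Z\in S^{[n]}$ lies on a curve of $|H|$, since $h^0(H)=n+1$. Let $U_0\subset S^{[n]}$ be the open set where this curve is unique, and $\phi:U_0\to|H|$ the resulting morphism. Over $U_0$ we have the exact sequence
\[
0\to\phi^*\OO(1)^{-1}\to H^0(S,H)\otimes\OO\to H^{[n]}\to 0,
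\]
where $H^{[n]}$ is the tautological bundle. So $\phi^*\OO(1)$ is the restriction of $\det H^{[n]}$, whose class is $h-\delta$.

Let $U\subset U_0$ be the open set where $Z$ is reduced and $\phi(Z)$ is integral. A reduced $Z$ outside $U$ lies on a non-integral curve, or else on two distinct integral curves. Subschemes of the first kind depend on at most $(n-2)+n$ parameters, by Lemma \ref{lem-codimension}. Those of the second kind lie in the finite base locus of a pencil, and the pencils in $|H|$ depend on $2n-2$ parameters. Hence $\Delta$ is the only prime divisor in the complement of $U$.

Each non-empty fiber of $\phi|_U$ is open in the $n$-th symmetric product of an integral curve, and so is irreducible of dimension $n$. In particular, $\phi$ is dominant.

\smallskip
\underline{Step 2:} [A divisor of the given class misses the general fiber].
Suppose that $F$ is an effective divisor of class $x+b(h-\delta)$. Let $C\in|H|$ be general. Then $C$ is smooth, and $V:=\phi^{-1}(C)\subset C^{(n)}$ is not contained in $F$. The restriction $H^0(S,H)\to H^0(C,\omega_C)$ is surjective, with kernel spanned by the equation of $C$. So $V$ is the set of non-special effective divisors of degree $n$ on $C$. As $C$ has genus $n$, the Abel-Jacobi map identifies $V$ with the complement in $\Pic^n(C)$ of
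\[
\{\omega_C(-Z') \ : \ Z'\in C^{(n-2)}\},
\]
a closed subset of codimension $2$.

A general complete intersection curve $B$ in the projective variety $\Pic^n(C)$ therefore lies in $V$. If $F\cap V$ were non-empty, $B$ would meet it in a non-empty finite set, and $F\cdot B$ would be positive. But $h-\delta$ is trivial on $V$, and $x$ is numerically trivial on $C^{(n)}$, because $x\cdot C=0$. So $F\cdot B=0$, and $F$ is disjoint from $V$.

\smallskip
\underline{Step 3:} [The components of $F$].
Let $F'\neq\Delta$ be an irreducible component of $F$. It meets $U$, and $\phi(F'\cap U)$ lies in an irreducible hypersurface $T\subset|H|$, by Step 2. Every component of $U\cap\phi^{-1}(T)$ has dimension $2n-1$. The fibers being irreducible of dimension $n$, each component dominates $T$ and contains the whole fiber of $\phi|_U$ over a general point of $T$. So there is only one component, namely $F'\cap U$.

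Thus $\phi^*T=aF'$ on $U$, for some $a>0$, and $a[F']-\deg(T)(h-\delta)$ is a multiple of $[\Delta]$, by Step 1. It follows that $[F]$ lies in $\QQ h+\QQ\delta$. Then $x$ is proportional to $h$, contradicting $x\cdot h=0$ and $x\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion} {\rm (c)}]
Use the embedding (\ref{eq-embedding}) and set $f:=h-\delta=(-1,h,1-n)$. As $h$ is primitive, there is a linear form $\mu:\Pic(S)\to\ZZ$ with $\mu(h)=1$. Define
\[
\iota:\Pic(S)\to\Muk, \qquad \iota(x) \ := \ (0,x,-x\cdot h)-\mu(x)f.
\]
The class $f$ is isotropic and orthogonal to every $(0,x,-x\cdot h)$, so $\iota$ preserves the pairings. Its image is primitive, since $(r,x,s)\mapsto x+rh$ is a left inverse defined on the primitive sublattice $\ZZ\oplus\Pic(S)\oplus\ZZ$. Moreover, $\iota(h)=(1,0,1-n)$.

Let $x_0$ generate $h^\perp\subset\Pic(S)$ and set
\[
e_0 \ := \ \iota(x_0) \ = \ x_0-\mu(x_0)(h-\delta).
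\]
This is a primitive class of negative degree in $\Pic(S^{[n]})$. Its rank two lattice is the image of $\iota$, so the pair associated to $e_0$ is isometric to $(\Pic(S),h)\cong(N,v)$. No non-zero multiple of $e_0$ is effective, by Proposition \ref{prop-non-effective}. Hence $k(S^{[n]},e_0)=\infty$, and $k(X,e)=\infty$ by Proposition \ref{prop-invariance}.
\end{proof}

\section{The numerical characterization}
\label{sec-table}
\begin{proof}[Proof of Theorem \ref{thm-main}]
In view of Theorem \ref{thm-criterion} and Lemma \ref{lem-stably}, it remains to show that case (a) corresponds to lines 1--2 of the table, and case (b) to lines 3--7.

Every class in the table belongs to case (a) or (b). This is clear if $(e,e)=-2$. In the other lines $n-1$ divides $\rho$ or $\sigma$. So one of $(v\pm e)/(n-1)$ lies in $N$, and it is isotropic and pairs to $2$ with $v$.

Conversely, a class in case (a) or (b) has the same invariants as $\delta$ or as some $e_{m,d}$, respectively, by Proposition \ref{prop-invariance} and Lemma \ref{lem-models}. We compute these.

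The class $\delta$ has degree $2-2n$ and $\div(\delta)=2n-2$. We have $v+\delta=(2,0,0)$ and $v-\delta=(0,0,2-2n)$. This is line 1 if $n=2$ and line 2 if $n>2$.

The class $e_{n,d}$ has degree $-2$ and $\div(e_{n,d})=d$, with $n\geq 6$ if $d=2$. These are lines 3 and 4.

For $e=e_{n-1,d}$ we have $n>2$, $(e,e)=2-2n$, and
\[
\div(e) \ = \ \gcd\big((n-1)d,\,(n-2)(2n-2)\big) \ = \ (n-1)d.
\]
Equation (\ref{eq-y}) gives $\sigma=n-1$, while $v+e=\left(3-n,(n-1)A,-(n-1)^2\right)$. If $d=1$, then $\rho=\gcd(2,n-1)$, and we are in line 5 or 6 according to the parity of $n$. If $d=2$, then $n\geq 7$ and $n\equiv 3$ modulo $4$. So $\rho=4$, and we are in line 7.
\end{proof}

\end{document}
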